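\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dof}{\operatorname{dof}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The complexity of symmetric rigidity on surfaces]{The complexity of symmetric rigidity on the sphere and the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A framework on a surface is symmetry-generic if its joints are placed as generically as a prescribed point group allows. Laman-type theorems describe the infinitesimal rigidity of such frameworks for several small groups, and it is natural to hope for one for every group. We show that this hope meets a basic obstacle already on the sphere. For the symmetry group of the cube, deciding symmetry-generic infinitesimal rigidity on the sphere is polynomial-time equivalent to Edmonds' problem of deciding whether a symbolic matrix is singular. A Laman-type theorem for this one group would therefore give new circuit lower bounds. On the cylinder we prove a weaker statement: graphs with a free action of $D_{4h}$ encode all symbolic matrices whose variables have coefficient matrices of rank at most two.
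\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} on a surface $\Sigma\subset\R^3$ is a graph whose vertices are joints sliding on $\Sigma$ and whose edges are straight bars of fixed length. It is \emph{infinitesimally rigid} if every first-order motion comes from the isometries of $\Sigma$. For generic joints this is a property of the graph, and on the classical surfaces it can be read off from edge counts. For the plane, and hence the sphere, this is the theorem of Pollaczek-Geiringer and Laman \cite{PG,Laman}. For the cylinder it is due to Nixon, Owen and Power \cite{NOP}. Such theorems provide a short certificate for every flexible graph, and a deterministic polynomial-time algorithm. According to two recent preprints \cite{G1,G2}, both are now available in $\R^3$ as well.

Many structures of interest are symmetric, and so are not generic. This has led to a search for Laman-type theorems for frameworks that are generic subject to a point group \cite{CFGSW}. When the motions are \emph{forced} to be symmetric, the planar theory covers reflections, rotations and odd order dihedral groups \cite{MT,JKT}. We consider \emph{incidental} symmetry, where all motions are allowed. In the plane, isostatic frameworks were characterised for the cyclic groups of order two and three by Schulze \cite{S1,S2}. Infinitesimal rigidity was characterised for the same groups by Schulze and Tanigawa \cite{ST}, and for many further rotation groups in later work (see \cite{LS} and its references). These results transfer to the sphere \cite{CNSW}.

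Our starting point is the article of Nixon, Schulze and Wall \cite{NSW}, which began the study of incidental symmetry on surfaces. It characterises the isostatic graphs on the cylinder for three groups of order two, and the infinitesimally rigid graphs for two of them. It also observes that infinitesimal rigidity cannot in general be reduced to isostaticity, and it proposes larger groups and other surfaces for further study. The question behind all of this work is whether every point group has a Laman-type theorem in dimension two.

Our main result (Theorem~\ref{thm:sphere}) shows that a positive answer is out of reach without a breakthrough in complexity theory. From any square matrix of integer affine-linear forms we construct, in polynomial time, a graph with the full octahedral symmetry $O_h$. Its number of symmetry-generic degrees of freedom on the sphere is exactly three times the corank of the matrix. Hence $O_h$-symmetric rigidity on the sphere is equivalent to Edmonds' problem \cite{Edm}, that is, to identity testing for symbolic determinants. By a theorem of Kabanets and Impagliazzo \cite{KI}, efficiently checkable certificates of flexibility, of any kind, would then imply circuit lower bounds (Corollary~\ref{cor:KI}). On the cylinder we obtain less. There we encode the symbolic matrices in which each variable has a coefficient matrix of rank at most two (Theorem~\ref{thm:cyl}).

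Encoding arithmetic in a geometric configuration is an old idea, going back to von Staudt, and rigidity is known to be hard when the positions of the joints are part of the input \cite{Abb}. We know of no earlier hardness result for symmetry-generic infinitesimal rigidity in dimension two. The difficulty is that each new joint brings new free parameters. These must cancel \emph{exactly} if a variable is to be used many times. We achieve the cancellation in Lemma~\ref{lem:mult}, using the fact that in a three-dimensional representation one bar carries three signals at once.

Sections~\ref{sec:basics} and~\ref{sec:block} set up the linear algebra. Section~\ref{sec:ops} introduces graph operations that work on both surfaces, including one that suppresses unwanted representations. The sphere and the cylinder are treated in Sections~\ref{sec:sphere} and~\ref{sec:cyl}.

\section{Rigidity theory}\label{sec:basics}

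\subsection{Frameworks on surfaces}

Throughout, $\Sigma$ is the unit sphere $\Sp$ or the cylinder $\Y=\{x^2+y^2=1\}$, and $e_1,e_2,e_3$ is the standard basis of $\R^3$. A \emph{framework} $(G,p)$ on $\Sigma$ is a finite simple graph $G$ with a map $p:V(G)\to\Sigma$. In all our constructions $p$ will be injective. Write $T_v$ for the tangent plane of $\Sigma$ at $p_v$. An \emph{infinitesimal motion} is a choice of $u(v)\in T_v$ for each vertex $v$ such that
\[
\ip{p_v-p_w}{u(v)-u(w)}=0\qquad\text{for all edges } vw.
\]
The \emph{trivial} motions are the fields $p\mapsto c\times p$ $(c\in\R^3)$ on $\Sp$, and the linear combinations of $e_3$ and $e_3\times p$ on $\Y$. The number of \emph{degrees of freedom} is the dimension of the space of motions modulo trivial ones. The framework is \emph{infinitesimally rigid} if this number is zero. We use the fact that generic realisations of $K_4$ are infinitesimally rigid on both surfaces \cite{NOP}.

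\subsection{Symmetric frameworks}

Let $\Gamma\subset O(3)$ be a finite group preserving $\Sigma$. A graph is \emph{$\Gamma$-symmetric} if it is given with an action of $\Gamma$ by automorphisms, and a realisation $p$ is \emph{$\Gamma$-symmetric} if $p_{gv}=gp_v$ for all $g$ and $v$. Let $\dof_\Gamma(G)$ be the least number of degrees of freedom of a $\Gamma$-symmetric realisation of $G$ on $\Sigma$. We call $G$ \emph{$\Gamma$-rigid} if $\dof_\Gamma(G)=0$. This is the notion called $\tau(\Gamma)$-infinitesimal rigidity in \cite{NSW}.

For the graphs we construct, the symmetric realisations form a product of copies of $\Sigma$ and of circles, one factor for each vertex orbit. This is a connected analytic manifold. A statement holds for \emph{generic} $p$ if it holds off the zero set of a non-zero analytic function. In particular, a generic $p$ attains $\dof_\Gamma(G)$.

\subsection{Edmonds' problem}

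A \emph{symbolic matrix} is a matrix
\begin{equation}\label{eq:A}
A(X)=A_0+X_1A_1+\dots+X_mA_m,
\end{equation}
where the $A_k$ are $n\times n$ integer matrices. Its rank is taken over $\Q(X_1,\dots,X_m)$. \emph{Edmonds' problem} is to decide whether $\rank A(X)=n$. Let $O_h$ be the group of the $48$ signed permutation matrices.

\begin{prop}\label{prop:upper}
Deciding $O_h$-rigidity on $\Sp$ reduces in polynomial time to Edmonds' problem.
\end{prop}

\begin{proof}
On the sphere the equations for a motion are
\[
\ip{p_v}{u(v)}=0,\qquad \ip{p_v}{u(w)}+\ip{p_w}{u(v)}=0 .
\]
Their rank is unchanged if any $p_v$ is multiplied by a non-zero scalar, since $u(v)$ can be rescaled in the same way. So for one vertex $v$ in each orbit we may take $p_v$ to be a general vector in the rational subspace fixed by the stabiliser of $v$. (If this subspace is zero, there is no realisation.) We obtain a matrix $R$ of integer linear forms. Every $O_h$-orbit spans $\R^3$, so $G$ is $O_h$-rigid exactly when $\rank R\ge 3|V(G)|-3$.

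Finally, for $r\le\min(k,l)$, a $k\times l$ matrix $R$ has rank at least $r$ exactly when $\left(\begin{smallmatrix}R&Y\\ Z&0\end{smallmatrix}\right)$ is non-singular, where $Y$ and $Z$ are matrices of new variables of sizes $k\times(k-r)$ and $(l-r)\times l$.
\end{proof}

\section{Block decomposition over a rigid base}\label{sec:block}

We describe our symmetric graphs by small quotient graphs, and we split their motions by representations of $\Gamma$. This is a special case of the standard block-diagonalisation of the rigidity matrix \cite{KG,S3,ST}.

\subsection{Diagrams}

Call an involution $t\in\Gamma$ \emph{active} if, for generic $p\in\Sigma$, the vector $p-tp$ is not normal to $\Sigma$ at $p$. On $\Sp$ every involution other than $-I$ is active. On $\Y$ every involution other than the half-turn about the $z$-axis is active.

A \emph{diagram} $D$ is a finite simple graph with some loops added. Its vertices are divided into \emph{core} vertices and \emph{base} vertices. The base vertices are $o=o_1,o_2,o_3,o_4$ and, on the sphere only, some \emph{anchors} $a_1,\dots,a_m$. There are no edges between base vertices. Loops occur only at core vertices, and the loops at a vertex are labelled by distinct active involutions. A vertex adjacent to an anchor has no loop and is adjacent to no other anchor.

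The $\Gamma$-symmetric graph $G(D)$ has one vertex orbit $\Gamma v$ for each vertex $v$ of $D$. The stabiliser of an anchor is generated by the reflection in the $xy$-plane, so anchors lie on the equator. All other orbits are free. The edges of $G(D)$ are:
\begin{itemize}
\item $\{gv,gw\}$, for each edge $vw$ of $D$ and each $g\in\Gamma$;
\item $\{gv,gtv\}$, for each loop at $v$ labelled $t$ and each $g\in\Gamma$;
\item all edges from a vertex of $\Gamma o_i$ $(1\le i\le4)$ to a vertex of a different base orbit.
\end{itemize}

For an edge $vw$ and for a loop at $v$ labelled $t$, define linear functionals on $T_v$ by
\[
d_{vw}=\ip{p_v-p_w}{\cdot\,},\qquad n_{v,t}=\ip{p_v-tp_v}{\cdot\,}.
\]
If $p_w$ approaches $p_v$ from a given tangent direction, then $d_{vw}$, suitably scaled, tends to the inner product with that direction. So for generic $p$ the following holds.
\begin{itemize}
\item[(GP)] At each core vertex $v$ these functionals are non-zero, and each $d_{vw}$ is linearly independent of every other one of them.
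\end{itemize}
From now on $p$ is generic.

\subsection{Motions with values in a representation}

Let $W$ be an orthogonal representation of a subgroup of $\Gamma$ containing all loop labels. For a label $t$, let $P_t=(1+t)/2$ be the projection of $W$ onto the fixed space $W^t$. A \emph{$W$-motion} of $D$ is a choice of $U_v\in T_v\otimes W$ for each vertex, with $U_v=0$ at base vertices, such that
\begin{align}
d_{vw}(U_v)+d_{wv}(U_w)&=0 &&\text{for each edge } vw,\label{eq:edge}\\
n_{v,t}(P_tU_v)&=0 &&\text{for each loop at $v$ labelled } t.\label{eq:loop}
\end{align}
Here the functionals act on the first tensor factor and $P_t$ acts on the second. Denote the space of $W$-motions by $\M_W(D)$. Clearly $\M_{W\oplus W'}(D)\cong\M_W(D)\oplus\M_{W'}(D)$.

We often identify $U_v$ with the linear map $u_v:W\to T_v$ obtained by pairing its second factor with $x\in W$. Then \eqref{eq:edge} is the usual bar equation for the velocities $u_v(x),u_w(x)$, for every $x\in W$. Equation \eqref{eq:loop} says that $n_{v,t}(u_v(x))=0$ for every $x\in W^t$.

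Let $\E=\R^\Gamma$ be the regular representation, in which $h\in\Gamma$ sends a function $U$ to $g\mapsto U(gh)$.

\begin{lem}\label{lem:dof}
For generic $p$, $\dof_\Gamma(G(D))=\dim\M_\E(D)$.
\end{lem}

\begin{proof}
The vertices $o_1,\dots,o_4$ span a generic $K_4$. Every other vertex of a base orbit is joined to at least three of them, and their positions vary independently of its own. So the base orbits span an infinitesimally rigid framework. Hence every motion of $G(D)$ is, in a unique way, the sum of a trivial motion and a motion $u$ vanishing on the base orbits.

For such a $u$, put $U_v(g)=g^{-1}u(gv)\in T_v$, so that $U_v\in T_v\otimes\E$. The equations of the bars $\{gv,gw\}$ are then \eqref{eq:edge}. The equation of the bar $\{gv,gtv\}$ is
\[
0=\ip{p_v-tp_v}{U_v(g)-tU_v(gt)}=\ip{p_v-tp_v}{U_v(g)+U_v(gt)},
\]
and these equations together are \eqref{eq:loop}.
\end{proof}

\section{Graph operations}\label{sec:ops}

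Each operation below adds a \emph{gadget}, consisting of new core vertices with edges and loops, to a diagram. We say that a gadget \emph{imposes} a condition if restriction is a bijection from the motions of the new diagram onto those motions of the old diagram that satisfy the condition. In particular, the motion of the new vertices is then uniquely determined.

\subsection{Struts and ties}

Let $t$ be an active involution, and let $v,w$ be distinct vertices, each a core vertex or $o$. A \emph{$t$-strut} between $v$ and $w$ is a new vertex $y$ with edges $yv$, $yw$ and a loop labelled $t$. A \emph{$t$-tie} is a pair of $t$-struts.

\begin{lem}\label{lem:strut}
For $W$-motions the following hold.
\begin{enumerate}
\item A $t$-tie between a core vertex $v$ and $o$ imposes $P_tU_v=0$.
\item A $t$-tie between core vertices $v$ and $w$ imposes $P_tU_w=(L\otimes 1)P_tU_v$ for some isomorphism $L:T_v\to T_w$.
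\item Let $K$ be a non-zero trivial motion of $\Sigma$ with $\ip{p-tp}{K(p)}=0$ for all $p\in\Sigma$. Suppose that $u_v(x)=\lambda_v(x)K(p_v)$ and $u_w(x)=\lambda_w(x)K(p_w)$ for all $x\in W^t$. Then a $t$-strut between $v$ and $w$ imposes $\lambda_v=\lambda_w$ on $W^t$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider one strut, with new vertex $y$. By (GP), its two edge equations determine $U_y$, and $n_{y,t}=\alpha d_{yv}+\beta d_{yw}$ with $\alpha\beta\ne0$. The loop equation becomes
\begin{equation}\label{eq:strut}
\alpha\, d_{vy}(P_tU_v)+\beta\, d_{wy}(P_tU_w)=0.
\end{equation}
A second strut $y'$ gives a second equation of this form. At a core vertex $v$ the functionals $d_{vy},d_{vy'}$ form a basis of $T_v^*$. This proves (1) and (2).

For (3), note that $K$ satisfies the bar equations of $yv$ and $yw$, and that $n_{y,t}(K(p_y))=0$. Hence
\[
\alpha\, d_{vy}(K(p_v))=-\beta\, d_{wy}(K(p_w))=-\alpha\, d_{yv}(K(p_y)).
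\]
This number is non-zero by (GP), because $K(p_y)$ spans the kernel of $n_{y,t}$. So \eqref{eq:strut} says that $\lambda_v(x)=\lambda_w(x)$ for all $x\in W^t$.
\end{proof}

The equation in (3) is exact: it does not involve the position of the strut.

\subsection{Filters}

For a character $\psi$ of an abelian subgroup $H\subset\Gamma$, let $\E_\psi$ be the subspace of $\E$ on which $H$ acts by $\psi$.

\begin{lem}\label{lem:filter}
Let $N$ be a set of commuting active involutions, generating a group $H$. Let $\psi$ be a character of $H$ with $\psi(t)=-1$ for all $t\in N$, and let $t_0\in H$ be an active involution with $\psi(t_0)=1$. Then for each core vertex $v$ there is a gadget which imposes, on $\E$-motions, the condition
\[
P_{t_0}U_v\in T_v\otimes\E_\psi .
\]
\end{lem}

\begin{proof}
Add a new vertex $f$, a $t$-tie between $f$ and $o$ for each $t\in N$, and a $t_0$-tie between $v$ and $f$. By Lemma~\ref{lem:strut}(1), the ties to $o$ say that every $t\in N$ acts on $U_f$ as $-1$. As $N$ generates $H$, this means $U_f\in T_f\otimes\E_\psi$. In particular $P_{t_0}U_f=U_f$. The last tie then reads $U_f=(L\otimes1)P_{t_0}U_v$. It determines $U_f$, and it can be satisfied exactly when the stated condition holds.
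\end{proof}

We call this gadget the \emph{filter} $(t_0,N)$ at $v$.

\subsection{Linear equations}

On each surface we will define vertices, called \emph{registers}, whose motion is described by a single number. The next lemma shows that two gadgets are enough for all linear algebra.

\begin{lem}\label{lem:linear}
A system of homogeneous linear equations with rational coefficients can be converted in polynomial time into an equivalent system of equations of the forms
\begin{equation}\label{eq:basic}
z=0\qquad\text{and}\qquad z_1+z_2=2z_3,
\end{equation}
using auxiliary unknowns that are uniquely determined by the original ones.
\end{lem}

\begin{proof}
Introduce an unknown $z_0$ with $z_0=0$. Then $z'+z_0=2z$ defines $z'=2z$, and $z'+z=2z_0$ defines $z'=-z$. A sum is obtained by doubling a mean, and integer multiples are obtained from binary expansions. Clear denominators, compute the left side of each equation in this way, and set it to zero.
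\end{proof}

\section{$O_h$-symmetric graphs on the sphere}\label{sec:sphere}

In this section $\Sigma=\Sp$, $\Gamma=O_h$, and $W=\R^3$ is the natural representation. An \emph{axis} is a non-zero multiple of one of the nine vectors $e_i$ and $e_i\pm e_j$ $(i<j)$. For an axis $\nu$, the group $O_h$ contains the half-turn $h_\nu$ about $\nu$ and the reflection $\sigma_\nu=-h_\nu$ in $\nu^\perp$. A \emph{frame} is a triple of mutually orthogonal axes. Up to order and scaling there are four frames: $\{e_1,e_2,e_3\}$ and the three triples $\{e_k,e_i+e_j,e_i-e_j\}$.

\subsection{Isolating one representation}

\begin{prop}\label{prop:isolate}
From a diagram $D$ one can construct in polynomial time a diagram $D^*$ with $\dof_{O_h}(G(D^*))=3\dim\M_W(D)$.
\end{prop}

\begin{proof}
Let $\{\mu_1,\mu_2,\mu_3\}$ be a frame. Let $H$ be the group of order $8$ generated by the $\sigma_{\mu_j}$, and let $\psi_j$ be the character by which $H$ acts on the line $\R\mu_j$. For $\{i,j,k\}=\{1,2,3\}$, the set $N_j=\{h_{\mu_i},h_{\mu_k},\sigma_{\mu_j}\}$ generates $H$. The character $\psi_j$ is $-1$ on $N_j$, and $\psi_j(h_{\mu_j})=1$. Form $D^*$ by adding the filters $(h_{\mu_j},N_j)$, for all four frames and $j=1,2,3$, at every core vertex of $D$.

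Since $h_{\mu_1}h_{\mu_2}h_{\mu_3}=I$, every character of $H$ takes the value $1$ on some $h_{\mu_j}$. Also $\psi_i(h_{\mu_j})=-1$ for $i\ne j$. So by Lemma~\ref{lem:filter} the three filters of a frame at $v$ impose
\[
U_v\in T_v\otimes(\E_{\psi_1}\oplus\E_{\psi_2}\oplus\E_{\psi_3}).
\]
Let $\E'$ be the intersection of the spaces $\E_{\psi_1}\oplus\E_{\psi_2}\oplus\E_{\psi_3}$ over the four frames. As $O_h$ permutes the frames, $\E'$ is a subrepresentation, and $\M_\E(D^*)\cong\M_{\E'}(D)$.

Every copy of $W$ in $\E$ lies in $\E'$. Conversely, let $W'\subset\E'$ be irreducible. Then $-I$ acts on $W'$ as $-1$, and the half-turns of any one frame have no common non-zero fixed vector in $W'$. Restrict $W'$ to the rotation subgroup $S_4$. The irreducible representations of dimension $1$ or $2$ are trivial on the half-turns of the frame $\{e_1,e_2,e_3\}$. In the twist of $W$ by the sign character, the half-turns of the frame $\{e_3,e_1+e_2,e_1-e_2\}$ all fix $e_3$. The only remaining possibility is $W'\cong W$. Hence $\E'\cong W^{\oplus3}$, and Lemma~\ref{lem:dof} completes the proof.
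\end{proof}

\subsection{Registers}

We now consider only $W$-motions. For $t=h_\nu$ and for $t=\sigma_\nu$, the functional $n_{v,t}$ is a non-zero multiple of $\ip{\nu}{\cdot\,}$ on $T_v$, so its kernel is spanned by $\nu\times p_v$. Therefore:
\begin{itemize}
\item a loop $h_\nu$ at $v$ says that $u_v(\nu)$ is a multiple of $\nu\times p_v$;
\item a loop $\sigma_\nu$ at $v$ says that $u_v(x)=\lambda_v(x)\,\nu\times p_v$ for all $x\in\nu^\perp$, where $\lambda_v$ is a linear functional on $\nu^\perp$.
\end{itemize}
Lemma~\ref{lem:strut}(3) applies to both involutions, with $K(p)=\nu\times p$. We also note that if $u_v(x)=c\times p_v$ and $u_w(x)=c'\times p_w$, then the equation of an edge $vw$ at $x$ is
\begin{equation}\label{eq:bar}
\ip{p_v\times p_w}{c-c'}=0.
\end{equation}

A \emph{register} is a core vertex $r$ with a loop $h_\nu$ for each of the nine axes. Write $u_r(\nu)=z_\nu\,\nu\times p_r$. As $u_r$ is linear and $e_i\times p_r$, $e_j\times p_r$ are independent, we have $z_{e_i\pm e_j}=z_{e_i}=z_{e_j}$. So the loops say exactly that
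\[
u_r(x)=z_r\;x\times p_r\qquad(x\in W)
\]
for a number $z_r$, the \emph{value} of the register. We say that a quantity can be \emph{read} if there is a gadget imposing that it equals the value of a given register.

\begin{lem}\label{lem:read}
Let $v$ be a core vertex and $\nu$ an axis.
\begin{enumerate}
\item If $v$ has a loop $h_\nu$ and $u_v(\nu)=Q\,\nu\times p_v$, then $Q$ can be read.
\item If $v$ has a loop $\sigma_\nu$, and $x\in\nu^\perp$ is a non-zero vector such that $x-\nu$ is an axis, then $\lambda_v(x)$ can be read.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use an $h_\nu$-strut between $v$ and the register.

For (2), put $\mu=x-\nu$ and add a vertex $b$ with loops $\sigma_\nu$, $h_\nu$ and $h_\mu$. The first two loops say that $u_b=\lambda(\cdot)\,\nu\times p_b$ for a functional $\lambda$ on the whole of $W$. As $\mu\times p_b$ and $\nu\times p_b$ are independent, the third says that $\lambda(\mu)=0$, that is, $\lambda(\nu)=\lambda(x)$. A $\sigma_\nu$-strut between $v$ and $b$ gives $\lambda=\lambda_v$ on $\nu^\perp$. Thus $\lambda$ is uniquely determined and $\lambda(\nu)=\lambda_v(x)$. Now apply (1) to $b$.
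\end{proof}

Put $d=e_1+e_2$. We use part (2) in two cases.
\begin{itemize}
\item For $\nu=e_1$ we can read $\lambda_v(e_2)$ and $\lambda_v(e_3)$.
\item For $\nu=e_1-e_2$ we can read $\lambda_v(d)$ and $\lambda_v(d\pm2e_3)$, since $d-\nu=2e_2$ and $d\pm2e_3-\nu=2(e_2\pm e_3)$.
\end{itemize}

\begin{lem}\label{lem:lin-sphere}
Any system of homogeneous rational linear equations on the values of registers is imposed by a gadget that can be constructed in polynomial time.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:linear} it is enough to impose the equations \eqref{eq:basic}. By \eqref{eq:bar}, an edge from a register $r$ to $o$ imposes $z_r=0$.

Next let $\nu=e_1-e_2$, and add a vertex $v$ with loops $\sigma_\nu$, $h_\nu$ and $h_{e_2}$. As in the last proof, its motion is described by a functional on $W$ that vanishes at $e_2$. Since $e_2\notin\nu^\perp$, this is the same as an arbitrary functional $\lambda_v$ on $\nu^\perp=\operatorname{span}(d,e_3)$. Read $\lambda_v(d+2e_3)$, $\lambda_v(d-2e_3)$ and $\lambda_v(d)$ into registers with values $z_1,z_2,z_3$. This imposes $z_1+z_2=2z_3$.
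\end{proof}

\subsection{Multiplication by a variable}

The next lemma is the heart of the construction. Its gadget meets the anchor only in an edge, and the anchor does not move. So one anchor can serve any number of such gadgets.

\begin{lem}\label{lem:mult}
Let $a$ be an anchor, with $p_a=(\alpha,\beta,0)$. For two registers with values $z$ and $z'$, there is a gadget of constant size imposing
\[
z'=\frac{\alpha}{\beta}\,z .
\]
\end{lem}

\begin{proof}
Consider the four axes
\[
\nu_1=e_1,\qquad \nu_1'=d,\qquad \nu_2=e_1-e_2,\qquad \nu_2'=e_2 .
\]
They lie in the same plane as $p_a$, and
\begin{equation}\label{eq:a}
p_a=(\alpha-\beta)\nu_1+\beta\nu_1'=\alpha\nu_2+(\alpha+\beta)\nu_2' .
\end{equation}
Note that $\nu_1^\perp=\operatorname{span}(e_3,\nu_2')$ and $\nu_2^\perp=\operatorname{span}(e_3,\nu_1')$, while $\nu_j'\notin\nu_j^\perp$.

Add a vertex $q$ adjacent to $a$. For $j=1,2$, add a vertex $v_j$ adjacent to $q$, with loops $\sigma_{\nu_j}$ and $h_{\nu_j'}$. The edge $qa$ says that
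\[
u_q(x)=\tau(x)\;p_a\times p_q\qquad(x\in W)
\]
for a functional $\tau$ on $W$. The loops at $v_j$ say that
\[
u_{v_j}(x)=\lambda_j(x)\,\nu_j\times p_{v_j}\quad(x\in\nu_j^\perp),\qquad u_{v_j}(\nu_j')=Q_j\,\nu_j'\times p_{v_j},
\]
where the functional $\lambda_j$ and the number $Q_j$ are arbitrary and determine $u_{v_j}$. Put
\[
\ell_j=p_q\times p_{v_j},\qquad \rho_j=\frac{\ip{\ell_j}{\nu_j'}}{\ip{\ell_j}{\nu_j}},\qquad k_j=\frac{\ip{\ell_j}{p_a}}{\ip{\ell_j}{\nu_j}} .
\]
These are non-zero for generic $p$, and \eqref{eq:a} gives
\[
k_1=\alpha-\beta+\beta\rho_1,\qquad k_2=\alpha+(\alpha+\beta)\rho_2 .
\]
By \eqref{eq:bar}, the edge $qv_j$ says that
\begin{equation}\label{eq:transfer}
\lambda_j=k_j\tau\ \text{ on }\nu_j^\perp,\qquad Q_j=k_j\tau(\nu_j')/\rho_j .
\end{equation}
So far, then, the motions of $q,v_1,v_2$ are parametrised by $\tau$.

By Lemmas~\ref{lem:read} and~\ref{lem:lin-sphere} we can copy the six numbers
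\[
Q_1,\quad Q_2,\quad S_1=\lambda_1(e_3),\quad S_2=\lambda_2(e_3),\quad R_1=\lambda_1(\nu_2'),\quad R_2=\lambda_2(\nu_1')
\]
into new registers; for $S_2$ we use $2S_2=\lambda_2(d+2e_3)-\lambda_2(d)$. Using Lemma~\ref{lem:lin-sphere} again, impose
\begin{equation}\label{eq:wire}
Q_1=S_1,\qquad Q_2=S_2,\qquad z=R_1+S_1-S_2,\qquad z'=R_2-R_1-S_2 .
\end{equation}

Write $T=\tau(e_3)$. By \eqref{eq:transfer}, the first two equations of \eqref{eq:wire} say that $\tau(\nu_j')=\rho_jT$ for $j=1,2$. As $e_3,\nu_1',\nu_2'$ form a basis of $W$, the functional $\tau$ is now determined by the free parameter $T$, and
\[
S_1=k_1T,\qquad S_2=k_2T,\qquad R_1=k_1\rho_2T,\qquad R_2=k_2\rho_1T .
\]
Put $F=\rho_1\rho_2+\rho_1-2\rho_2-1$. Substituting the values of $k_1$ and $k_2$, we find that
\begin{align*}
z&=\bigl(k_1(1+\rho_2)-k_2\bigr)T=\beta FT,\\
z'&=\bigl(k_2(\rho_1-1)-k_1\rho_2\bigr)T=\alpha FT .
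\end{align*}

It remains to see that $F\neq0$. Fix $p_q$ off the equator. As $p_{v_j}$ varies, $\ell_j$ takes every direction in $p_q^\perp$. The vectors $\nu_j,\nu_j'$ are independent modulo $p_q$, so $\rho_j$ takes every real value. Thus $\rho_1$ and $\rho_2$ vary independently, and $F\ne0$ for generic $p$. Hence the equations are solvable exactly when $\beta z'=\alpha z$, and the solution is then unique.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:sphere}
From an $n\times n$ symbolic matrix $A(X)$ one can construct in polynomial time an $O_h$-symmetric graph $G$ such that, on the sphere,
\[
\dof_{O_h}(G)=3\bigl(n-\rank A(X)\bigr).
\]
Consequently, deciding $O_h$-rigidity on the sphere is polynomial-time equivalent to Edmonds' problem.
\end{thm}

\begin{proof}
Write $A(X)$ as in \eqref{eq:A}. Take anchors $a_1,\dots,a_m$, with $p_{a_k}=(\alpha_k,\beta_k,0)$, and put $\xi_k=\alpha_k/\beta_k$. Take $n(m+1)$ registers, and arrange their values in vectors $z^{(0)},\dots,z^{(m)}\in\R^n$. Apply Lemma~\ref{lem:mult} $mn$ times to impose $z^{(k)}=\xi_kz^{(0)}$ for $1\le k\le m$. Apply Lemma~\ref{lem:lin-sphere} to impose
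\[
A_0z^{(0)}+A_1z^{(1)}+\dots+A_mz^{(m)}=0 .
\]
The resulting diagram $D$ has polynomial size, and $\M_W(D)\cong\ker A(\xi_1,\dots,\xi_m)$. The anchors move independently on the equator, so for generic $p$ this kernel has dimension $n-\rank A(X)$. Now take $G=G(D^*)$, with $D^*$ as in Proposition~\ref{prop:isolate}.

In particular $G$ is $O_h$-rigid exactly when $A(X)$ is non-singular. The reduction in the other direction is Proposition~\ref{prop:upper}.
\end{proof}

A rigid graph can be certified by a suitable realisation. What a Laman-type theorem adds is a certificate for each flexible graph, such as a subgraph or a cover that violates a count.

\begin{cor}\label{cor:KI}
Suppose that the $O_h$-symmetric graphs that are not $O_h$-rigid on the sphere have certificates of polynomial size that can be checked in deterministic polynomial time. Then $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$, or the permanent has no arithmetic formulas of polynomial size over $\Q$.
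\end{cor}

\begin{proof}
By Theorem~\ref{thm:sphere}, the set of singular symbolic matrices would be in $\mathsf{NP}$. Kabanets and Impagliazzo \cite{KI} proved that the stated alternative holds if the vanishing of symbolic determinants can be decided in nondeterministic subexponential time.
\end{proof}

\section{$D_{4h}$-symmetric graphs on the cylinder}\label{sec:cyl}

Now let $\Sigma=\Y$. Let $D_{4h}$ be the subgroup of $O_h$ preserving the $z$-axis, and let $\Gamma$ be a finite symmetry group of $\Y$ containing $D_{4h}$. There are no anchors, so $\Gamma$ acts freely on the vertices of all our graphs.

Let $\sigma$ be the reflection in the $xy$-plane and $c$ the half-turn about the $z$-axis. For $x\in\{e_1,e_2,e_1\pm e_2\}$, let $s_x$ be the reflection in the plane spanned by $x$ and $e_3$. Let $W=\operatorname{span}(e_1,e_2)$, with $g\in D_{4h}$ acting as $\ip{ge_3}{e_3}\,g$. This is the only irreducible representation of $D_{4h}$ on which $\sigma$ and $c$ both act as $-1$. Note that $W^{s_x}=\R x$.

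\subsection{Isolating one representation}

\begin{prop}\label{prop:isolate-cyl}
From a diagram $D$ with labels in $D_{4h}$ one can construct in polynomial time a diagram $D^*$ with $\dof_\Gamma(G(D^*))=\frac{|\Gamma|}{8}\dim\M_W(D)$.
\end{prop}

\begin{proof}
Put $s=s_{e_1}$ and $s'=s_{e_2}$, so that $c=ss'$. Let $H$ be the group of order $8$ generated by $s,s',\sigma$. At every core vertex of $D$, add a $\sigma$-tie to $o$ and the two filters
\[
\bigl(s,\{\sigma,s',s\sigma\}\bigr)\qquad\text{and}\qquad\bigl(s\sigma,\{\sigma,s,s'\sigma\}\bigr).
\]
The characters $\psi_1,\psi_2$ of these filters take the values $(1,-1,-1)$ and $(-1,1,-1)$ on $(s,s',\sigma)$.

The tie removes all characters of $H$ that are $1$ on $\sigma$. Each remaining character is $1$ on exactly one of $s$ and $s\sigma$. So by Lemma~\ref{lem:filter} we have imposed $U_v\in T_v\otimes(\E_{\psi_1}\oplus\E_{\psi_2})$. Now $\E_{\psi_1}\oplus\E_{\psi_2}$ is the subspace of $\E$ on which $\sigma$ and $c$ act as $-1$. It has dimension $|\Gamma|/4$, so it is a sum of $|\Gamma|/8$ copies of $W$. Apply Lemma~\ref{lem:dof}.
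\end{proof}

\subsection{Encoding symbolic matrices}

\begin{thm}\label{thm:cyl}
Let $A(X)$ be an $n\times n$ symbolic matrix with $\rank A_k\le2$ for $1\le k\le m$. One can construct in polynomial time a graph $G$, with $\Gamma$ acting freely on its vertices, such that on the cylinder
\[
\dof_\Gamma(G)=\frac{|\Gamma|}{8}\bigl(n-\rank A(X)\bigr).
\]
\end{thm}

\begin{proof}
We work with $W$-motions. A loop $s_x$ at $v$ says that $u_v(x)$ is a multiple of $e_3$. Call $v$ \emph{vertical} if it has loops $s_{e_1}$ and $s_{e_2}$. Then $u_v=\lambda_v(\cdot)\,e_3$ for a functional $\lambda_v$ on $W$. By Lemma~\ref{lem:strut}(3) with $K=e_3$, an $s_x$-strut between vertical vertices $v$ and $w$ imposes $\lambda_v(x)=\lambda_w(x)$. This includes the case $w=o$, with $\lambda_o=0$.

A \emph{register} is now a vertical vertex $r$ with an $s_{e_1-e_2}$-strut to $o$. Its value is $z_r=\lambda_r(e_1)=\lambda_r(e_2)$. An edge $ro$ imposes $z_r=0$. Next, join a new vertical vertex $v$ to three registers by struts for $s_{e_1}$, $s_{e_2}$ and $s_{e_1+e_2}$. Their values satisfy
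\[
z_1=\lambda_v(e_1),\qquad z_2=\lambda_v(e_2),\qquad 2z_3=\lambda_v(e_1+e_2),
\]
so this imposes $z_1+z_2=2z_3$. By Lemma~\ref{lem:linear} we can therefore impose all homogeneous rational linear equations.

For multiplication, add vertical vertices $b,b'$ and a vertex $q$ adjacent to $b$, $b'$ and $o$. Write $p_v=(\cos\theta_v,\sin\theta_v,\zeta_v)$ and $u_q=\gamma(\cdot)\,e_3\times p_q+\eta(\cdot)\,e_3$. For $v\in\{b,b',o\}$ the equation of the edge $qv$ is
\[
\lambda_v=\eta+\kappa_v\gamma,\qquad\text{where }\ \kappa_v=\frac{\sin(\theta_q-\theta_v)}{\zeta_q-\zeta_v}.
\]
Since $\lambda_o=0$, these equations determine $u_q$ and give
\[
\lambda_{b'}=\xi\lambda_b,\qquad\text{where }\ \xi=\frac{\kappa_{b'}-\kappa_o}{\kappa_b-\kappa_o}.
\]
Join $b$ to two registers by struts for $s_{e_1}$ and $s_{e_2}$, and do the same for $b'$. We obtain a gadget imposing $z_1'=\xi z_1$ and $z_2'=\xi z_2$, with the same $\xi$ in both equations. The number $\xi$ changes with the height of $b'$, so the numbers $\xi$ of different gadgets vary independently.

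Finally, write $A_k=B_kC_k$ with rational matrices $B_k$ of size $n\times2$ and $C_k$ of size $2\times n$. Take registers whose values form vectors $z\in\R^n$ and $y_k,y_k'\in\R^2$. Impose $y_k=C_kz$, impose $y_k'=\xi_ky_k$ by one multiplication gadget for each $k$, and impose $A_0z+\sum_kB_ky_k'=0$. The resulting diagram $D$ has $\M_W(D)\cong\ker A(\xi_1,\dots,\xi_m)$, and Proposition~\ref{prop:isolate-cyl} completes the proof.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:cyl} falls short of Theorem~\ref{thm:sphere}, because each of its variables is used only twice. We do not know whether symmetric rigidity on the cylinder is as hard as Edmonds' problem, and we do not offer the theorem as evidence that it is. It does show that any algorithm covering all symmetry groups of the cylinder must decide the singularity of arbitrary rational matrices, and must solve linear matroid parity over $\Q$, which is the skew-symmetric rank two case of Edmonds' problem \cite{Lov}. By contrast, the groups treated in \cite{NSW} need only $(2,2)$-sparsity and a count of fixed vertices and edges.

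The graphs of Theorem~\ref{thm:sphere} have joints on mirror planes, namely the anchors. Lemma~\ref{lem:mult} uses this in \eqref{eq:a}, and it also uses the presence of four half-turn axes in one mirror plane. We leave open whether the theorem holds for free actions of $O_h$, and whether it holds for the other six polyhedral groups.

Our results concern infinitesimal rigidity under incidental symmetry. They say nothing about forced symmetry or about isostatic frameworks. Indeed, Propositions~\ref{prop:isolate} and~\ref{prop:isolate-cyl} place all non-trivial motions in a single irreducible representation of dimension at least two. It would be interesting to know whether the blocks belonging to one-dimensional representations always have good characterisations, both on surfaces and in $\R^3$.

\end{document}
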